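# Machian schismogenesis for any number of fractons: a global attractor and stable crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that classical dipole-conserving fractons break into clusters and approach attractors in position–velocity space. Exact results have been limited to a few particles. We prove that, for every particle number and dimension, every trajectory of positive energy approaches a measure-zero set of split states. For the standard mobility function the distance to this set is $O(t^{-2/3})$, and the split changes at most $O(\log t)$ times up to time $t$. We construct open sets of initial data whose clusters are permanent. They include crystals that keep their Bragg peaks for all time, in any dimension, at arbitrarily high density and uniformly in system size. For two clusters on a line we obtain the exact growth law of the momenta and the sharp relaxation exponent. Both differ from the predictions of the adiabatic approximation.

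## I. Introduction

A Hamiltonian flow preserves volume. On an energy shell of finite volume it therefore keeps returning near its starting point, and equilibrium statistical mechanics is built on this recurrence. Fractons, particles whose dynamics conserves the dipole moment, need not behave this way. Their energy shells have infinite volume, and their momenta can diverge while their velocities stay bounded.

Prakash, Goriely and Sondhi [1] introduced the classical problem and solved it for two and three particles in a limiting case. Prakash, Sadki and Sondhi [2] found numerically that many fractons form clusters, and often crystals, even at high density. They named the process *Machian schismogenesis*, explained it for three particles by an adiabatic approximation, and postulated that the explanation extends to all $N$. Babbar et al. [3] analysed three and four particles with a step mobility function and observed a central "Janus" time on larger trajectories. More recent work treats fixed points of scale-invariant models [4] and equilibrium on a ring for noncompact mobility functions [5]. To our knowledge, the late-time behaviour of the model of [2] has not been established for general $N$.

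We prove three things about it. First, a single attractor of measure zero attracts every trajectory of positive energy, with an explicit rate. Second, permanent clusters of arbitrary size have open basins, and can be assembled into infinite crystals. Third, the separation of two clusters on a line obeys exact asymptotic laws.

The proofs use the virial $\sum_a x_a\cdot p_a$ as a clock. Its growth forces the momenta apart, and it also bounds the total impulse that the particles exchange. The use of a monotone virial to locate a Janus point comes from Newtonian gravity [6], and scaling methods were applied to fractons in [4]. The picture of momentum differences as energy barriers is due to [2].

Two parts of the picture in [2] remain unproved. We do not show that one split lasts forever on *every* trajectory, nor that *typical* dense random data crystallize.

## II. Symmetries and Hamiltonians

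We consider $N\ge2$ particles in $\mathbb R^d$ with

$$H=\frac12\sum_{a<b}K(r_{ab})\,|p_{ab}|^2,\tag{1}$$

where $x_{ab}=x_a-x_b$, $r_{ab}=|x_{ab}|$ and $p_{ab}=p_a-p_b$. The total momentum and the dipole moment are conserved. We set both to zero, except when placing clusters at specified points. The energy $E$ is always positive.

The mobility function $K$ is nonincreasing and has a Lipschitz derivative. It equals $1$ on some interval $[0,r_0]$ with $r_0>0$, is positive on $[0,1)$, and vanishes on $[1,\infty)$. At the edge we assume

$$-K'(r)\asymp(1-r)^{m-1}\quad(r\uparrow1),\qquad m>2,\qquad \alpha\equiv 2/m.\tag{2}$$

Here $\asymp$ means that the ratio lies between two positive constants. The functions $K_g$ of [2], for $0<g<1/2$, satisfy these assumptions with $m=3$ and $\alpha=2/3$.

With $\hat x_{ab}=x_{ab}/r_{ab}$, Hamilton's equations are

$$\dot x_a=\sum_bJ_{ab},\qquad \dot p_a=\sum_bF_{ab}\,\hat x_{ab},\tag{3}$$

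$$J_{ab}=K(r_{ab})\,p_{ab},\qquad F_{ab}=\tfrac12|K'(r_{ab})|\,|p_{ab}|^2.$$

All forces are repulsive, and $F_{ab}=0$ unless $r_0<r_{ab}<1$. Energy conservation gives $K(r_{ab})|p_{ab}|^2\le2E$, and (2) gives $|K'|\le CK^{1-1/m}$. Hence

$$|\dot x_a|\le\sqrt{2NE},\qquad F_{ab}\le C|p_{ab}|^{\alpha},\tag{4}$$

so solutions exist for all time. Rescaling momenta and time changes $E$ without changing the spatial path. The letters $c,C$ denote positive constants that may change from line to line.

## III. $N$ particle dynamics

For a group $A$ of $n_A$ particles, let $X_A$ and $\bar p_A$ be its mean position and mean momentum.

### A. Every trajectory

A *split* divides the particles into two nonempty groups $A$ and $B$. A *cross pair* has one member in each. Let $\mathcal A$ be the set of points $(x,\dot x)$ at which some split has $\dot X_A=0$ and $r_{ab}\ge1$ for all cross pairs. This set is closed and has Lebesgue measure zero.

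**Theorem 1.** For every $N$, every $d$ and every trajectory with $E>0$, there are constants $c,C,t_0$ with the following properties.

**(a)** The positions are bounded. The virial $W=\sum_ax_a\cdot p_a$ is strictly increasing and vanishes at one time $t_J$. For $|t|\ge t_0$,
$$c|t|\le\max_a|p_a|\le C|t|^{1/(1-\alpha)}.$$

**(b)** For each $t\ge t_0$ there are a split and an interval $I_t\supset[t-ct^{1-\alpha},\,t+ct^{1-\alpha}]$ on which all cross pairs obey $r_{ab}\ge1-Ct^{-\alpha}$, and
$$|\dot X_A|\le C/t,\qquad \int_{I_t}|\dot X_A|\,ds\le Ct^{-\alpha}.$$
At most $C\log T$ of these intervals suffice to cover $[t_0,T]$.

**(c)** The distance from $(x,\dot x)$ to $\mathcal A$ is at most $Ct^{-\alpha}$ for $t\ge t_0$. Every sequence $t_j\to\infty$ has a subsequence along which $x(t_j+s)$ converges locally uniformly in $s$. In the limiting motion, one split has constant centres and cross distances at least $1$ for all $s\in\mathbb R$.

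**(d)** Suppose the ratios $p_a/t$ converge, and group the particles by their limits. Then there are at least two groups, each centre converges with error $O(t^{-\alpha})$, and different groups stay at distance at least $1-Ct^{-\alpha}$.

Part (c) is the attractor proposed in [2], together with its emergent conservation law. The hypothesis of (d) is the linear branching of momenta seen in simulations [3].

### B. Permanent clusters

Take finitely many points $z_A$ at mutual distances at least $1$, with occupation numbers $n_A\ge1$. Write $A\sim B$, a *contact*, when the distance is exactly $1$, and put $e_{AB}=z_A-z_B$. We call this a *frame* if it has at least one contact and satisfies two conditions.

1. If $n_A\ge2$, the vectors $e_{AB}$ with $B\sim A$ span $\mathbb R^d$.
2. Each contact has a unit vector $w_{AB}=-w_{BA}$ such that $w_{AB}\cdot e_{AA'}>0$ for all $A'\sim A$.

The regular unit simplex with $d+1$ vertices is a frame for any occupations, with $w_{AB}=e_{AB}$. Another example is the planar zigzag $z_j=(j\cos\phi,\,(j\bmod2)\sin\phi)$ with $0<\phi<\pi/3$, of any length, with single particles at its ends. There $w_{AB}$ is vertical.

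Assign $n_A$ particles to each $z_A$, and set $q_{AB}=w_{AB}\cdot(\bar p_A-\bar p_B)$. The *trap* is the open set

$$\mathcal T=\{H>0,\ \ |x_a-z_A|<\epsilon\ \text{for } a\in A,\ \ q_{AB}>\Lambda\sqrt H\ \text{for } A\sim B\}.\tag{5}$$

**Theorem 2.** For each frame there are $M$ and $\epsilon_0$ such that, for $\epsilon<\epsilon_0$ and $\Lambda$ sufficiently large, $\mathcal T$ is nonempty and every trajectory starting in it has these properties.

**(a)** $|x_a(t)-z_A|<M\epsilon$ for all $a\in A$ and all $t\ge0$.

**(b)** Each centre $X_A$ converges, $\dot X_A\to0$, and $\liminf r_{ab}\ge1$ for particles in different clusters.

**(c)** Suppose that initially $|X_A-X_B|>1+\epsilon^{3/2}$ at every contact, which is possible if some $n_A\ge2$. Then the motion never dies out: the time average of $\sum_A\sum_{a\in A}|\dot x_a|^2/(2n_A)$ tends to $E$.

For the simplex with any occupations, an open set of "big bang" data, with all $r_{ab}<r_0$, evolves into $\mathcal T$.

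### C. Two clusters on a line

For $d=1$ the simplex consists of a left cluster $A$ and a right cluster $B$, of arbitrary sizes. Put $P=\sum_{b\in B}p_b$ and $\ell=X_B-X_A$, and write $\lim_{t\to\infty}\ell=1+\xi$.

**Theorem 3.** On every trajectory starting in this trap, $\xi\ge0$. If $\xi>0$, then

$$P(t)=\frac{2E}{\xi}\,t+O(t^{1-\alpha}),\qquad 1+\xi-\ell(t)\asymp t^{-\alpha}.\tag{6}$$

If $\xi=0$, then $P\asymp t^{1/(1-\alpha)}$. For $N\ge3$, the initial data with $\xi=0$ have measure zero.

For $K_g$, the slow Hamiltonian of [2] has the form of a two-body problem. It predicts that $P$ grows as $t^3$ and that the centres relax as $t^{-2}$. The true laws for almost every trapped trajectory with $N\ge3$ are $t$ and $t^{-2/3}$. This explains the discrepancy in the momenta noted in [2].

## IV. Crystals and the Hohenberg–Mermin–Wagner–Coleman theorem

Let $\mathcal L=\{z\in\mathbb Z^{d+1}:\sum_{i=0}^dz_i=0\}/\sqrt2$. Its nearest-neighbour distance is $1$. For $d=1,2,3$ it is the chain, the triangular lattice and the face-centred cubic lattice.

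Let $\mathbf e_0,\dots,\mathbf e_d$ be the standard basis. The points $\zeta_i=(\mathbf e_i-\mathbf e_0)/\sqrt2$ form a unit simplex. The homomorphism $z/\sqrt2\mapsto\sum_i iz_i \bmod (d+1)$ takes the value $i$ at $\zeta_i$. The translates of the simplex by the kernel $\mathcal L'$ therefore partition $\mathcal L$. We call them *cells*.

**Theorem 4.** Fix $0<\eta\le1$ and $n_{\max}$. Take any set of cells, finite or infinite, with any occupations between $1$ and $n_{\max}$. Each cell has a nonempty open set of initial data, which meets every positive energy shell and does not depend on the other cells, such that the following holds.

For any choice of data from these sets, every particle stays within $2\eta$ of its site in $(1+\eta)\mathcal L$ for all $t\ge0$, and every cluster centre converges. In particular, for each reciprocal vector $G$ of $(1+\eta)\mathcal L$ and every finite sample,

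$$\frac1N\sum_a\cos\big(G\cdot x_a(t)\big)\ge1-2\eta^2|G|^2\qquad(t\ge0).\tag{7}$$

If each cell has a multiply occupied site, the sets can be chosen so that the motion persists in every cell.

*Proof.* Place the cell $k\in\mathcal L'$ at the points $(1+\eta)k+\zeta_i$. For sites in different cells put $u=k-k'$ and $v=\zeta_i-\zeta_j$. Then $|u|\ge1$, $|u+v|\ge1$ and $|v|\le1$, so

$$|(1+\eta)u+v|^2\ge|u+v|^2+\eta\left(|u|^2+|u+v|^2-|v|^2\right)\ge1+\eta.$$

These sites are thus at least $1+\eta/3$ apart.

Apply Theorem 2 to each cell, with $2M\epsilon<\eta/3$. A cell has only finitely many possible occupation patterns, so one choice of $\epsilon$ and $\Lambda$ serves for all cells. Particles of different cells never come within range, so the separate solutions together solve (3). For infinitely many cells, this solution is the limit of the finite-sample solutions.

Each particle stays within $M\epsilon+\eta<2\eta$ of $(1+\eta)(k+\zeta_i)$, and (7) follows from $\cos s\ge1-s^2/2$. The trap is invariant under scaling of the momenta, so it meets every positive energy shell. Persistence of motion is Theorem 2(c). ∎

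Drawing the cells independently from these open sets gives ensembles of finite energy density with permanent crystalline order in $d=1$ and $d=2$. The density can be arbitrarily high, and the lattice spacing is arbitrarily close to the Machian length, as observed in [2]. The equilibrium prohibition of such order [7] does not apply because these ensembles are not Gibbs states.

The number of distinct crystals is exponential. Take an even number $V$ of cells with occupation $n\ge3$ at every site. Move one particle from vertex $0$ to vertex $1$ in half of the cells, and the opposite way in the rest. This gives $\binom V{V/2}$ patterns. The trap points constructed in Sec. V C realize all of them with the same particle number and dipole moment. The energy and total momentum can be matched by scaling and shifting the momenta.

No kinematic constraint separates these patterns. Call a path *allowed* if $\dot x_a=\sum_bK(r_{ab})u_{ab}$ for some antisymmetric $u_{ab}$. Such paths are the continuum analogue of local dipole-conserving hops.

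Choose a short vector $v$ with $|e\cdot v|>|v|^2$ for all nearest-neighbour vectors $e$. At each site, pull two particles to $\pm v$ about their midpoint. For small $\eta$ this allowed move brings all neighbouring sites within range, so a connected sample acquires a connected mobility graph. On connected configurations every velocity with zero sum is allowed. Each of them can therefore be contracted to its centre of mass.

All these crystals thus lie in the same kinematic sector as the connected fluid, and only the dynamics keeps them apart. In dipole-conserving lattice chains, by contrast, strong fragmentation is kinematic and is lost at high density [8–10].

## V. Machian schismogenesis

### A. Three estimates

**Lemma 1 (confinement).** At all times $|x_a|\le R\equiv\frac12(N-1)+\sum_b|x_b(0)|$.

The proof is in Appendix A.

**Lemma 2 (virial clock).** We have

$$\dot W=2E+\sum_{a<b}r_{ab}F_{ab}\ \ge\ 2E+r_0\sum_{a<b}F_{ab}.\tag{8}$$

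Consequently,

$$|p_a(t)-p_a(s)|\le\frac{|W(t)-W(s)|}{r_0},\qquad \dot W\le C(1+|W|)^\alpha.\tag{9}$$

*Proof.* By (3), $\sum_a\dot x_a\cdot p_a=2E$ and $\sum_ax_a\cdot\dot p_a=\sum_{a<b}r_{ab}F_{ab}$. This gives (8), and hence $|\dot p_a|\le\dot W/r_0$. It follows that $|p_{ab}|\le C(1+|W|)$. Inserting this in (4) bounds $\dot W$. ∎

**Lemma 3 (barrier).** If $|p_{ab}|$ exceeds a threshold depending only on $K$ and $E$, then

$$1-r_{ab}\le C|p_{ab}|^{-\alpha},\qquad |J_{ab}|\le\frac{2E}{|p_{ab}|},\qquad |J_{ab}|\le\frac{C\,F_{ab}}{|p_{ab}|^{1+\alpha}},\tag{10}$$

with $C$ depending only on $K$ and $E$.

*Proof.* The claims are trivial for $r_{ab}\ge1$. Otherwise $K(r_{ab})\le2E/|p_{ab}|^2$ gives the second bound and places $r_{ab}$ near $1$. There $K\asymp(1-r)^m$, which gives the first bound. Also $K\le C(1-r)|K'|$, so $|J_{ab}|\le C(1-r_{ab})F_{ab}/|p_{ab}|$. This gives the third. ∎

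The second bound alone would let a centre drift logarithmically. The third trades current for force, which (8) controls, and gains the power $\alpha$ that makes the drift summable.

### B. Proof of Theorem 1

By (8), $W$ has a unique zero $t_J$, and $|W|\ge2E|t-t_J|$. By (9), $|W|\le C|t|^{1/(1-\alpha)}$ for large $|t|$. Lemma 1 and (9) give

$$\frac{|W|}{NR}\le\max_a|p_a|\le C(1+|W|),\tag{11}$$

which proves (a).

Fix a large $t$ and put $\kappa=1/(N^2R)$. Join two particles when $|p_{ab}(t)|<\kappa W(t)$. If this graph were connected, all momentum differences would be less than $N\kappa W(t)$. Since the momenta sum to zero, that would contradict (11). Let $A$ be one component of the graph and $B$ its complement.

Put $\theta=\min(\frac12,\frac14r_0\kappa)$ and define

$$I_t=\{s:\ |W(s)-W(t)|\le\theta W(t)\}.$$

By (9), each momentum stays within $\kappa W(t)/4$ of its value at $t$ throughout $I_t$. Every cross pair therefore has $|p_{ab}|\ge\kappa W(t)/2$ on $I_t$.

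Internal currents cancel, so $n_A\dot X_A$ is the sum of the cross currents. Lemma 3 gives the bounds on $r_{ab}$ and $\dot X_A$ in (b). Combined with (8), it also gives

$$\int_{I_t}|\dot X_A|\,ds\le\frac{C}{W(t)^{1+\alpha}}\int_{I_t}\dot W\,ds\le CW(t)^{-\alpha}\le Ct^{-\alpha}.$$

On $I_t$ we have $\dot W\le CW(t)^\alpha$. The interval thus extends at least $cW(t)^{1-\alpha}\ge ct^{1-\alpha}$ on each side of $t$.

Starting from $t_0$, let $t_{j+1}$ be the right endpoint of $I_{t_j}$. Then $W(t_j)=(1+\theta)^jW(t_0)$. Since $W$ grows at most polynomially, $O(\log T)$ steps reach $T$. This proves (b).

For (c), dilate the positions by $1+O(t^{-\alpha})$ and subtract each group's mean velocity. This produces a point of $\mathcal A$ within $O(t^{-\alpha})$ of $(x,\dot x)$. The paths $x(t_j+\cdot)$ are uniformly bounded and uniformly Lipschitz, so a subsequence converges locally uniformly. There are finitely many splits, so we may assume the same one occurs for every $j$. The intervals $I_{t_j}-t_j$ exhaust $\mathbb R$, and (b) passes to the limit.

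In case (d), (11) gives $W\asymp t$ and shows that the limits are not all equal. Pairs from different groups have $|p_{ab}|\ge cW$ at all late times. Lemma 3 bounds their distances and gives

$$\int_t^\infty|J_{ab}|\,ds\le C\int_{W(t)}^\infty W^{-1-\alpha}\,dW\le Ct^{-\alpha}.\qquad∎$$

### C. Proof of Theorem 2

Set $E=1$. By the first frame condition, there is $\Gamma\ge1$ such that $|u|\le\Gamma\max_{B\sim A}|e_{AB}\cdot u|$ for all $u$ whenever $n_A\ge2$. Put $M=12\,\Gamma\max_An_A$.

Take $\epsilon$ so small that $2M^2\epsilon\le1$, and that the bounds $|x_a-z_A|\le M\epsilon$ imply three things:

- Particles of the same cluster are within $r_0$ of each other.
- Clusters that are not in contact are out of range.
- $w_{AB}\cdot\hat x_{aa'}\ge\gamma$ for $a\in A$, $a'\in A'$ and $B,A'\sim A$, where $\gamma>0$ depends only on the frame.

Let $T$ be the first time at which some $|x_a-z_A|$ reaches $M\epsilon$. We show that $T=\infty$.

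*The barriers grow.* On $[0,T]$, every force acting on $A$ or on $B$ contributes to $\dot q_{AB}$ with the same sign. Therefore

$$\dot q_{AB}\ge\frac\gamma N\sum_{a\in A,\,b\in B}F_{ab}\ge0.\tag{12}$$

Let $\pi_a=p_a-\bar p_A$. The internal energy of $A$ is $\frac12n_A\sum_{a\in A}|\pi_a|^2\le1$, so $|\pi_a|\le\sqrt2$. For large $\Lambda$, pairs across a contact thus have $|p_{ab}|\ge q_{AB}/2\ge\Lambda/2$.

*The centres barely move.* Lemma 3 and (12) give $|J_{ab}|\le C\dot q_{AB}\,q_{AB}^{-1-\alpha}$. Hence, for $0\le t\le T$,

$$\int_t^T|\dot X_A|\,ds\le C\sum_{B\sim A}q_{AB}(t)^{-\alpha}\le C\Lambda^{-\alpha}.\tag{13}$$

Choose $\Lambda$ so large that the right side is at most $\epsilon^2$, and that $r_{ab}\ge1-\epsilon$ across every contact. Then $|X_A-z_A|\le2\epsilon$.

*The clusters stay small.* Put $u_a=x_a-z_A$. For $a\in A$ and $b\in B\sim A$,

$$1-2\epsilon\le r_{ab}^2\le1+2e_{AB}\cdot(u_a-u_b)+4M^2\epsilon^2,$$

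so $e_{AB}\cdot(u_a-u_b)\ge-2\epsilon$. Averaging over $b$ gives $e_{AB}\cdot u_a\ge-4\epsilon$.

Since $\sum_{a\in A}e_{AB}\cdot u_a\le2n_A\epsilon$, we obtain $|e_{AB}\cdot u_a|\le6n_A\epsilon$. Thus $|u_a|\le M\epsilon/2$ if $n_A\ge2$, while a single particle has $|u_a|\le2\epsilon$. The bound $M\epsilon$ is never reached, which proves (a).

*Convergence.* By (13), each centre has finite total variation and so converges. If $q_{AB}\to\infty$, Lemma 3 gives $\liminf r_{ab}\ge1$. If $q_{AB}$ stays bounded, (12) makes $F_{ab}$ integrable. Since $F_{ab}\ge c(1-r_{ab})_+^{m-1}$ and $r_{ab}$ is Lipschitz, the same conclusion follows. In both cases $|J_{ab}|\le\sqrt{2K(r_{ab})}\to0$. This proves (b). Part (c) is proved in Appendix B.

*The trap is nonempty.* Let $Z=\sum_An_Az_A/N$ and take

$$x_a=Z+s(z_A-Z),\qquad p_a=\lambda\sum_{A'\sim A}e_{AA'}+\pi_a.$$

Each $q_{AB}$ is a positive multiple of $\lambda$. With $\pi=0$, $\lambda>0$ and $s\uparrow1$, the energy is positive and tends to zero, so these points enter $\mathcal T$. With $s=1+2\epsilon^{3/2}$ and $\pi\ne0$, the energy is positive and independent of $\lambda$. Large $\lambda$ then gives points that satisfy the hypothesis of (c).

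*The big bang.* As in Lagrange's equilateral solution, the simplex admits the homothetic motion $x_a=Z+r(t)(z_A-Z)$, $p_a=\lambda(t)(z_A-Z)$. Substitution in (3) gives

$$\dot r=N\lambda K(r),\qquad \dot\lambda=\tfrac12N\lambda^2|K'(r)|.$$

The product $\lambda^2K(r)$ is constant. Starting from $r=r_0/2$ and $\lambda>0$, we get $r\uparrow1$ and $\lambda\to\infty$. This trajectory enters the open set $\mathcal T$, and so do all nearby trajectories. ∎

Theorem 3 is proved in Appendix C.

## VI. Zero modes and the failure of recurrence

Ref. [2] linked clustering to zero modes of the graph Laplacian with weights $K(r_{ab})$. Let $\lambda_2$ be its second-lowest eigenvalue. We have $\lambda_2\sum_a|p_a|^2\le2E$ and $W^2\le NR^2\sum_a|p_a|^2$. On every trajectory, therefore,

$$\lambda_2(t)\le\frac{NR^2}{2E(t-t_J)^2},\qquad \sum_{a<b}|p_{ab}|^2\ge\frac{4E^2(t-t_J)^2}{R^2}.\tag{14}$$

An additional soft mode always appears. The second quantity is, up to normalization, the "complexity" of [3], and it diverges on both sides of $t_J$. Since $W$ is strictly increasing, Poincaré's recurrence theorem excludes *any* invariant probability measure on $\{H>0\}$, Gibbsian or otherwise.

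**Interactions.** Add a sum $\Phi(x)$ of smooth, compactly supported pair potentials. Theorem 1 still holds if $E>\sup(\Phi+\frac12x\cdot\nabla\Phi)$. Indeed, the kinetic energy remains bounded and Lemma 1 is unchanged. The term $2E$ in (8) is replaced by $2(E-\Phi)-x\cdot\nabla\Phi$, which lies between two positive constants. The additional forces are bounded, hence at most $C\dot W$, and the rest of the proof is the same.

**Tails.** Suppose instead that $K$ is nonincreasing and positive everywhere. Then $\dot W\ge2E$ still holds. Let $b(t)$ be the smallest length for which the pairs with $r_{ab}\le b$ form a connected graph, so that some split has all cross distances at least $b$.

Following paths in this graph gives $r_{aa'}\le Nb$ and $|p_{aa'}|\le N\sqrt{2E/K(b)}$ for all pairs. Since $W=N^{-1}\sum_{a<a'}x_{aa'}\cdot p_{aa'}$,

$$\frac{b}{\sqrt{K(b)}}\ge\frac{2\sqrt{2E}}{N^3}\,(t-t_J).\tag{15}$$

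Thus $b\to\infty$. If $K\asymp e^{-\mu r}$, then $b\ge(2/\mu-o(1))\log t$. In open space, tails cannot prevent fragmentation. This is compatible with the equilibration reported in [5], which concerns a ring, where $W$ is not defined.

## VII. In closing

For the dipole-conserving Hamiltonian in open space, the approach to a split attractor holds for every $N$, every dimension and every trajectory of positive energy. Permanent clusters and dense crystals have open basins, and the exponents are set by the edge of the mobility function.

Theorem 1 leaves room for an infinite sequence of increasingly rare rearrangements. These could occur when a third cluster pushes the momenta of two neighbours through equality. The second frame condition rules this out, but it fails for a straight chain of three or more clusters in contact. Our crystals avoid the difficulty through an arbitrarily small distortion that keeps different cells out of range. Treating undistorted crystals, or typical random data, appears to require control of how energy is shared among clusters. Higher multipole conservation also remains open.

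## Appendix A: Confinement

The following quantity is a continuum counterpart of the fully extended states of lattice chains [9,10]. Fix a unit vector $e$, put $u_a=e\cdot x_a$, and define

$$G=\max_S\Big[\sum_{a\in S}u_a-\tfrac12|S|(N-|S|)\Big],$$

where $S$ ranges over all subsets of the particles.

Let $S$ be a maximizer of size $k$. Adding a particle $b\notin S$ cannot increase the bracket, so $u_b\le\frac12(N-2k-1)$. Removing a particle $a\in S$ cannot increase it either, so $u_a\ge\frac12(N-2k+1)$. Hence $r_{ab}\ge1$ for all $a\in S$ and $b\notin S$, and the bracket has zero time derivative at that instant.

This holds for every maximizer, so both one-sided derivatives of $G$ vanish and $G$ is conserved. Taking $S=\{a\}$ gives $e\cdot x_a\le G+\frac12(N-1)\le R$. Since $e$ is arbitrary, Lemma 1 follows. ∎

## Appendix B: Persistence of motion

In the setting of Theorem 2, put $y_a=x_a-X_A$ and $V=\sum_ay_a\cdot\pi_a$. The quantities $y_a$, $\dot y_a$ and $\pi_a$ are bounded, so $V$ is bounded. Summing over pairs in different clusters,

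$$\dot V=O(1)+\sum F_{ab}\big[r_{ab}-\hat x_{ab}\cdot(X_A-X_B)\big].\tag{B1}$$

Under the hypothesis of (c), (13) keeps $|X_A-X_B|\ge1+\epsilon^{3/2}-2\epsilon^2$. Since $|y_a-y_b|\le4M\epsilon$, we also have

$$\hat x_{ab}\cdot(X_A-X_B)\ge|X_A-X_B|-16M^2\epsilon^2.$$

For small $\epsilon$, the bracket in (B1) is therefore at most $-\epsilon^{3/2}/2$ whenever $F_{ab}\ne0$. The total impulse up to time $t$ is then $O(1+t)$, and so is each $q_{AB}$.

Let $U$ be the part of $H$ coming from pairs in different clusters. Lemma 3 and (12) give $U\le C\sum\dot q_{AB}\,q_{AB}^{-\alpha}$, so $\int_0^tU\,ds=O(t^{1-\alpha})$. Finally,

$$E=U+\sum_A\frac{n_A}2\sum_{a\in A}|\pi_a|^2,$$

and $\dot x_a=n_A\pi_a+o(1)$ because the currents between clusters tend to zero. This proves (c). ∎

## Appendix C: Proof of Theorem 3

**Growth of the momentum.** Here $W=\ell P+V$ with $V$ bounded, so $P\to\infty$. For cross pairs, $p_b-p_a\asymp P$ and $\dot P=\sum F_{ab}$. Thus $\ell$ is nondecreasing, and (13) gives

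$$0\le1+\xi-\ell\le CP^{-\alpha}.\tag{C1}$$

Whenever $F_{ab}\ne0$, we have $0<1-r_{ab}\le CP^{-\alpha}$. Integrating (8) therefore gives $W=2Et+P+O(P^{1-\alpha})$. Comparing the two expressions for $W$,

$$\xi P=2Et+O(P^{1-\alpha}).\tag{C2}$$

Hence $\xi\ge0$. For $\xi>0$ this gives the first law in (6), and (C1) gives the upper bound in the second. For $\xi=0$ it gives $P\ge ct^{1/(1-\alpha)}$, and Theorem 1(a) supplies the matching upper bound.

**The case $\xi=0$ has measure zero.** Work in the reduced phase space. Let $\mathcal N$ be the set of data with $\xi=0$ in a compact subset of the trap. The constants above are uniform on $\mathcal N$.

Put $Q=t^{1/(1-\alpha)}$ with $t$ large. At times in $[t,2t]$, these trajectories have $P\asymp Q$ and $|\ell-1|\le CQ^{-\alpha}$. From $r_{ab}=\ell+y_b-y_a$ and Lemma 3 we get $y_a-y_b\le CQ^{-\alpha}$. Since $y$ sums to zero on each cluster, all its components are $O(Q^{-\alpha})$.

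There are $N-2$ independent components of $y$, and $\pi$ is bounded. The trajectories therefore lie in a region of volume at most

$$CQ^{1-(N-1)\alpha}=Ct\,Q^{-(N-2)\alpha}.$$

Choose $\tau$ so that $2E\tau$ exceeds the range of $W$ on $\mathcal N$ for all energies occurring there. By (8), the images of $\mathcal N$ at multiples of $\tau$ are disjoint. By Liouville's theorem they have equal volume. At least $t/\tau-1$ of them lie in the region above, so $|\mathcal N|\le CQ^{-(N-2)\alpha}$. Letting $t\to\infty$ proves the claim for $N\ge3$.

**The relaxation exponent is sharp.** Let $\xi>0$. Put $v_a=n_A\pi_a$ on $A$ and $v_b=n_B\pi_b$ on $B$. On vectors that sum to zero on each cluster, use the inner product

$$\langle v,v'\rangle=\frac1{n_A}\sum_{a\in A}v_av'_a+\frac1{n_B}\sum_{b\in B}v_bv'_b.$$

For a cross pair $i=(a,b)$, define $\nu_i$ by $\langle\nu_i,v\rangle=v_a-v_b$. Then (3) reads

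$$\dot y=v+O(1/t),\qquad \dot v=-\sum_iF_i\nu_i,\qquad \dot r_i=-\langle\nu_i,v\rangle+O(1/t),$$

and $E=\frac12\|v\|^2+U$. Choose $T_0$ so that $\sqrt{2E}\,T_0$ exceeds the diameter of the range of $y$.

We claim that there is $u_0>0$ such that every sufficiently late interval of length $T_0$ contains a time with $U\ge u_0$. If not, there is a sequence of such intervals, tending to infinity, on which $\max U\to0$.

At late times the bracket in (B1) equals $r_{ab}-\ell\le-\xi/2$ whenever $F_{ab}\neq0$. The increase of $P$ on each interval is therefore uniformly bounded. Reparametrize each interval by $\sigma=t+P$, measured from its left end. The functions $v$ and $\mu_i=\int F_i\,dt$ are uniformly Lipschitz in $\sigma$, and a subsequence converges uniformly. In the limit, $v'=-\sum_i\mu_i'\nu_i$ and $\|v\|^2=2E$.

Suppose $h_i=\langle\nu_i,v\rangle$ has no zero on some compact $\sigma$-interval. Far along the subsequence, $r_i$ is monotone on the corresponding time interval, with $|\dot r_i|\ge c$. Hence

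$$\Delta\mu_i\le CP^2\int|K'(r_i)|\,|\dot r_i|\,dt\le CP^2\max K(r_i)\le C\max U\to0.$$

So $\mu_i'=0$ almost everywhere on $\{h_i\ne0\}$. On $\{h_i=0\}$, the Lipschitz function $h_i$ has $h_i'=0$ almost everywhere. Thus $\|v'\|^2=-\sum_i\mu_i'h_i'=0$, and $v$ is constant. Then $y$ is displaced by $\sqrt{2E}\,T_0+o(1)$, contradicting the choice of $T_0$. The claim follows.

At a time with $U\ge u_0$, some cross pair has $1-r_i\ge cP^{-\alpha}$. Speeds are bounded, so half of this penetration persists for a further time $c'P^{-\alpha}$. During that time $\dot\ell\ge cPK(r_i)\ge c/P$, so $\ell$ increases by at least $cP^{-1-\alpha}$. Summing over alternate intervals of length $T_0$, with $P\asymp t$, gives $1+\xi-\ell(t)\ge ct^{-\alpha}$. ∎
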